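\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathrel{\mathcal{R}}}
\newcommand{\LL}{\mathrel{\mathcal{L}}}
\newcommand{\RRp}{\mathrel{\mathcal{R}'}}
\newcommand{\LLp}{\mathrel{\mathcal{L}'}}
\newcommand{\WW}{\mathrel{\mathcal{W}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

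\begin{document}
\title[Closed intervals and premodel structures]{Closed intervals, premodel
structures, and the Kreweras lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balchin--MacBrough--Ormsby that
composition closed premodel structures on a finite total order are the
intervals of the Kreweras lattice. The argument comes down to the fact that a
union of two intervals preserved by a function is again preserved by it. We
also shorten the proofs of their classification of model structures by
tricolored trees and of the existence of the composition closed ordering on an
arbitrary lattice. A five-element example shows that this ordering need not be
a lattice.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A premodel structure, in the sense of Barton~\cite{barton}, is a pair of weak
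factorization systems $(\cL,\cR)$ and $(\cL',\cR')$ with $\cR\subseteq\cR'$.
Its weak equivalences are the maps in $\cW=\cR\circ\cL'$, and it is a model
structure when they satisfy the two-out-of-three property. On the total order
$[n]=\{0<1<\cdots<n\}$, the weak factorization systems form the Tamari lattice
by work of Balchin--Barnes--Roitzheim~\cite{bbr} and
Franchere--Ormsby--Osorno--Qin--Waugh~\cite{fooqw}. Premodel structures on
$[n]$ are therefore Tamari intervals, and the model structures among them were
counted by Balchin--Ormsby--Osorno--Roitzheim~\cite{boor}.

Balchin--MacBrough--Ormsby~\cite{bmo} introduced the intermediate requirement
that $\cW$ be closed under composition, written $\cR\preccurlyeq\cR'$. Our main
purpose is to give a simpler proof of the result in the title of their
paper~\cite[Theorem 4.6]{bmo}.\footnote{All references to~\cite{bmo} concern
its arXiv version.}

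\begin{mainthm}[Theorem~\ref{thm:kreweras}]
For every $n\geqslant0$, the bijection between weak factorization systems on
$[n]$ and noncrossing partitions of $[n]$ carries $\preccurlyeq$ to refinement
of partitions. Hence the composition closed premodel structures on $[n]$
correspond bijectively to the intervals of the Kreweras lattice.
\end{mainthm}

The original proof, which is the only one we know of, eliminates the left
class. It establishes two successive criteria for $\preccurlyeq$ in terms of
splittings of commutative squares~\cite[Lemma 3.4 and Proposition 3.7]{bmo},
and then constructs the required splittings in three cases. We keep the left
class. If $\pi'$ sends each point to the largest element of its block, then
$x\LLp y$ says just that $\pi'$ maps the interval $[x,y)$ into itself. Taking a
union of two such intervals shows that, for a Kreweras pair,
\[
x\RR y\LLp z\quad\Longrightarrow\quad x\RR z\ \text{ or }\ x\LLp z,
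\]
and closure under composition follows. The converse comes from testing a
single composite. No splitting criterion is needed, and we prove the bijection
with noncrossing partitions along the way. The only outside input is the
formal properties of weak factorization systems recalled in
Section~\ref{sec:prelim}.

The same description of $\cL'$ lets us read both $\cL'$ and $\cR$ directly off
a tree. This gives a short proof of the characterization of model structures
in~\cite[Theorem 5.4]{bmo}.

\begin{mainthm}[Theorem~\ref{thm:trees}]
Tricolored trees with $n+1$ vertices are in explicit bijection with Kreweras
pairs on $[n]$. The model structures correspond to the trees in which no red
edge descends from a blue or green edge.
\end{mainthm}

The remaining theorem announced in~\cite{bmo} says that on any finite lattice
$\preccurlyeq$ is a partial order, and moreover a lattice order. We obtain the
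first assertion by identifying $\cW$ with the set of maps whose two
factorizations agree. The second assertion, \cite[Theorem 3.9]{bmo}, is false
in general. The two theorems above do not depend on it.

\begin{mainthm}[Section~\ref{sec:general}]
The relation $\preccurlyeq$ partially orders the weak factorization systems on
any lattice. There is a distributive lattice with five elements for which the
resulting poset is not a lattice.
\end{mainthm}

\begin{remark}
Several ingredients come from earlier work. The functions we use are the
bracketing functions of Huang--Tamari~\cite{huangtamari}. Their translation
into weak factorization systems is the bijection of~\cite[Theorem 5.7]{fooqw},
together with the description of left classes in~\cite[\S4.2]{fooqw}.
From~\cite{bmo} we take the idea of moving $\cR$ past $\cL'$, the expression
$\pi'\pi=\pi'$ for refinement, and the tree construction with its recursive
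inverse. Bijections for Kreweras intervals go back to Edelman~\cite{edelman}
and Bernardi--Bonichon~\cite{bb}, and Rognerud~\cite{rognerud} characterizes
these intervals among Tamari intervals by means of interval posets.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We view a lattice $P$ as a category with one map $x\to y$ for each
$x\leqslant y$. A class of maps is then a relation contained in $\leqslant$,
and we write, for example, $x\LL y\RR z$ for ``$x\LL y$ and $y\RR z$''. A map
in a poset has no retracts other than itself, so the usual definition takes
the following form.

\begin{defn}
A \emph{weak factorization system} on $P$ is a pair $(\cL,\cR)$ of classes of
maps satisfying:
\begin{enumerate}
\item (factorization) for all $x\leqslant z$ there is $w$ with $x\LL w\RR z$;
\item (lifting) if $x\LL y$, $u\RR v$, $x\leqslant u$ and $y\leqslant v$, then
$y\leqslant u$.
\end{enumerate}
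\end{defn}

We use the following standard facts~\cite[\S14.1]{mayponto}. Each class
consists of exactly the maps with the lifting property against the other, so
we may name a system by its right class. Both classes are reflexive and
transitive. Finally, $\cR$ is closed under pullback: if $x\RR y$ and
$z\leqslant y$, then $(x\wedge z)\RR z$.

\begin{defn}
A \emph{premodel structure} on $P$ is a pair of weak factorization systems
with $\cR\subseteq\cR'$, or equivalently $\cL'\subseteq\cL$. Its class of
\emph{weak equivalences} $\cW=\cW(\cR,\cR')$ is given by
\[
x\WW z\iff x\LLp w\RR z\ \text{ for some }w.
\]
It is \emph{composition closed} if $\cW$ is transitive. It is a \emph{model
structure} if, for all $x\leqslant y\leqslant z$, any two of $x\WW y$,
$y\WW z$, $x\WW z$ imply the third. We write $\cR\preccurlyeq\cR'$ when
$(\cR,\cR')$ is a composition closed premodel structure.
\end{defn}

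By reflexivity, $\cW$ contains both $\cL'$ and $\cR$.

\section{Composition closed premodel structures as poset intervals}
\label{sec:general}

In this section $P$ is an arbitrary lattice. Nothing here is used later, so a
reader interested in the Kreweras lattice can go straight to
Section~\ref{sec:total}.

If $x\LL w\RR z$, then lifting shows that $w$ is the least $u\geqslant x$ with
$u\RR z$. Factorizations are therefore unique, and we denote the middle object
by $\mu_{\cR}(x,z)$. Note that $\cR\subseteq\cR'$ implies
$\mu_{\cR'}\leqslant\mu_{\cR}$.

\begin{lemma}\label{lem:agree}
In a premodel structure, a map $x\to z$ is a weak equivalence if and only if
$\mu_{\cR}(x,z)=\mu_{\cR'}(x,z)$.
\end{lemma}

\begin{proof}
Since $\cL'\subseteq\cL$ and $\cR\subseteq\cR'$, we have $x\LLp w\RR z$
exactly when both $x\LL w\RR z$ and $x\LLp w\RRp z$.
\end{proof}

\begin{theorem}
The relation $\preccurlyeq$ is a partial order. So is the relation
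``$(\cR,\cR')$ is a model structure''.
\end{theorem}

\begin{proof}
Both relations imply inclusion, so they are antisymmetric. They are reflexive
because $\cW(\cR,\cR)$ contains every map. If
$\cR\subseteq\cR'\subseteq\cR''$, then
$\mu_{\cR''}\leqslant\mu_{\cR'}\leqslant\mu_{\cR}$, and Lemma~\ref{lem:agree}
gives
\[
\cW(\cR,\cR'')=\cW(\cR,\cR')\cap\cW(\cR',\cR'').
\]
Closure under composition and the two-out-of-three property both pass to
intersections.
\end{proof}

\subsection{Failure of the lattice property}

On a finite lattice, the right classes of weak factorization systems are
exactly the reflexive, transitive, pullback closed classes of
maps~\cite[Theorem 4.13]{fooqw}. We use this to specify the following example.

\begin{prop}
Let $P=\{0,p,a,b,1\}$, where $0<p<a<1$, $p<b<1$, and $a,b$ are incomparable.
Then the weak factorization systems on $P$ do not form a lattice under
$\preccurlyeq$.
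\end{prop}

\begin{proof}
Write $xy$ for the map $x\to y$, and omit identities from all lists. Consider
the four right classes
\[
A=\{0p,0a\},\qquad B=A\cup\{0b,01\},\qquad S=B\cup\{pb,a1\},\qquad
T=S\cup\{pa,p1\}.
\]
A map $xy$ is in the left class of $\cR$ exactly when $\mu_{\cR}(x,y)=y$. So
the left classes of $S$ and $T$ are $\{pa,b1\}$ and $\{b1\}$, respectively.
For $X\in\{A,B\}$ this gives
\[
\cW(X,S)=X\cup\{pa,b1\},\qquad \cW(X,T)=X\cup\{b1\}.
\]
The only composable pairs in these classes are $(0p,pa)$ and, when $X=B$,
$(0b,b1)$. Their composites lie in $X$. Thus $S$ and $T$ are both upper bounds
of $A$ and $B$ for $\preccurlyeq$. However $S\not\preccurlyeq T$, because
$\cW(S,T)=S\cup\{b1\}$ contains $pb$ and $b1$ but not $p1$.

Suppose that $J$ is a join of $A$ and $B$, so that $B\subseteq J\subseteq S$.
We have $\mu_J(0,1)=0$ and $\mu_A(0,1)=1$, so $01\notin\cW(A,J)$. As
$0a\in\cW(A,J)$ and $A\preccurlyeq J$, the map $a1$ is not in the left class
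of $J$. It has no nontrivial factorization, so $a1\in J$. Pulling back gives
$pb\in J$. Hence $J=S$, which contradicts $J\preccurlyeq T$.
\end{proof}

\begin{remark}
The proof of~\cite[Theorem 3.9]{bmo} proposes the intersection of all common
upper bounds as the join. This intersection is an upper bound and is contained
in all the others, but it need not precede them in the ordering
$\preccurlyeq$. In our example it is $S$.
\end{remark}

\section{Finite total orders}\label{sec:total}

We now take $P=[n]$. Intervals such as $[x,y]$ and $[x,y)$ always consist of
integers, and $[x,x)$ is empty.

\subsection{Bracketing functions}

\begin{defn}
Let $I$ be a finite interval and $\pi\colon I\to I$ a function. A subset of
$I$ is \emph{$\pi$-closed} if $\pi$ maps it into itself. We call $\pi$ a
\emph{bracketing function} if, for every $x$, we have $x\leqslant\pi(x)$ and
the interval $[x,\pi(x)]$ is $\pi$-closed.
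\end{defn}

A partition of $I$ is \emph{noncrossing} if there are no $a<b<c<d$ with $a,c$
in one block and $b,d$ in another. The \emph{Kreweras lattice} is the set of
noncrossing partitions ordered by refinement~\cite{kreweras}. The next two
lemmas show that bracketing functions encode both noncrossing partitions and
weak factorization systems.

\begin{lemma}\label{lem:partitions}
Taking nonempty fibers is a bijection from bracketing functions to noncrossing
partitions. The partition of $\pi$ refines that of $\pi'$ if and only if
$\pi'\pi=\pi'$.
\end{lemma}

\begin{proof}
A bracketing function is idempotent, since $\pi(\pi(x))$ lies in $[x,\pi(x)]$
and is at least $\pi(x)$. So $\pi(x)$ is the largest element of the block of
$x$. This gives injectivity and the criterion for refinement. If $a<b<c<d$
with $\pi(a)=\pi(c)$ and $\pi(b)=\pi(d)$, then $b\in[a,\pi(a)]$ and
$c\in[b,\pi(b)]$. Hence $\pi(b)\leqslant\pi(a)=\pi(c)\leqslant\pi(b)$, and the
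two blocks coincide.

Conversely, given a noncrossing partition, let $\pi(x)$ be the largest element
of the block of $x$. If $x\leqslant y\leqslant\pi(x)<\pi(y)$, then $x$ and $y$
lie in different blocks and $x<y<\pi(x)<\pi(y)$ is a crossing. So $\pi$ is a
bracketing function.
\end{proof}

\begin{lemma}\label{lem:wfs}
Bracketing functions on $[n]$ correspond bijectively to weak factorization
systems on $[n]$, where for $x\leqslant y$
\[
x\RR y\iff y\leqslant\pi(x),\qquad\qquad
x\LL y\iff [x,y)\text{ is $\pi$-closed}.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be a bracketing function. For lifting, suppose $x\LL y$, $u\RR v$,
$x\leqslant u$ and $y\leqslant v$. Then $\pi(u)\geqslant y$, so
$u\notin[x,y)$, which means $y\leqslant u$. To factor $x\leqslant z$, take the
least $w\in[x,z]$ with $\pi(w)\geqslant z$. Then $w\RR z$. Also $x\LL w$,
since $x\leqslant u<w\leqslant\pi(u)$ would give
$\pi(u)\geqslant\pi(w)\geqslant z$, against the choice of $w$.

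Conversely, given a weak factorization system, put
$\pi(x)=\max\{y\mid x\RR y\}$. Closure under pullback gives the displayed
formula for $\cR$. If $y\in[x,\pi(x)]$, then $x\RR y\RR\pi(y)$, so
$\pi(y)\leqslant\pi(x)$. Thus $\pi$ is a bracketing function. Since $\cR$
determines $\cL$, the two constructions are mutually inverse.
\end{proof}

\subsection{The Kreweras ordering}

\begin{theorem}\label{thm:kreweras}
Let $\cR$ and $\cR'$ be weak factorization systems on $[n]$, with bracketing
functions $\pi$ and $\pi'$. Then $\cR\preccurlyeq\cR'$ if and only if
$\pi'\pi=\pi'$, that is, if and only if the noncrossing partition of $\cR$
refines that of $\cR'$.
\end{theorem}

\begin{proof}
Suppose $\pi'\pi=\pi'$. Then $\pi\leqslant\pi'\pi=\pi'$, so
$\cR\subseteq\cR'$. We claim that
\[
x\RR y\LLp z\quad\Longrightarrow\quad x\RR z\ \text{ or }\ x\LLp z.
\]
If $z\leqslant\pi(x)$, then $x\RR z$. Otherwise $\pi(x)$ lies in the
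$\pi'$-closed interval $[y,z)$, and hence so does $\pi'(\pi(x))=\pi'(x)$. Then
\[
[x,z)=[x,\pi'(x)]\cup[y,z)
\]
is a union of $\pi'$-closed intervals, so $x\LLp z$. This proves the claim. In
a composite $v\LLp x\RR y\LLp z\RR w$ of two weak equivalences, the middle two
steps therefore merge into one step in $\cR$ or $\cL'$. That step merges with
one of its neighbors, giving $v\WW w$.

Now suppose $\cR\preccurlyeq\cR'$. Fix $x$, and put $y=\pi(x)$ and
$z=\pi'(y)+1$. Since $\cR\subseteq\cR'$, we have $y\in[x,\pi'(x)]$, so
$\pi'(y)\leqslant\pi'(x)$. Assume that this inequality is strict, so that
$z\leqslant\pi'(x)$. The interval $[y,z)=[y,\pi'(y)]$ is $\pi'$-closed, so
$x\RR y\LLp z$. Closure under composition gives $w$ with $x\LLp w\RR z$. The
$\pi'$-closed interval $[x,w)$ does not contain $\pi'(x)$, so it does not
contain $x$. Thus $w=x$ and $x\RR z$, which is impossible because
$z>y=\pi(x)$. Hence $\pi'(\pi(x))=\pi'(x)$.
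\end{proof}

\begin{example}
On $[2]$, let $\pi$ and $\pi'$ have values $(1,1,2)$ and $(2,1,2)$. Then
$\cR\subseteq\cR'$, but $\{0,1\},\{2\}$ does not refine $\{0,2\},\{1\}$. The
proof produces the composite $0\RR1\LLp2$, which is not a weak equivalence.
\end{example}

Kreweras~\cite{kreweras} showed that the lattice of noncrossing partitions of
an $N$-element set has $\frac{1}{2N+1}\binom{3N}{N}$ intervals. We thus
recover~\cite[Corollary 4.7]{bmo}.

\begin{corollary}
The number of composition closed premodel structures on $[n]$ is
$\frac{1}{2n+3}\binom{3n+3}{n+1}$.
\end{corollary}

\section{Application: Model structures from tricolored trees}\label{sec:trees}

By a \emph{Kreweras pair} on a finite interval $I$ we mean a pair $(\pi,\pi')$
of bracketing functions with $\pi'\pi=\pi'$. The empty interval has exactly
one.

\begin{defn}
A \emph{tricolored tree} is either empty, or consists of a root and three
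tricolored trees, called its \emph{blue}, \emph{green} and \emph{red}
subtrees. The root is joined to the root of each nonempty subtree by an edge
of the corresponding color.
\end{defn}

Every vertex thus has three subtrees of its own. A tree \emph{on $I$} has its
vertices labeled by $I$ in the following recursive order: blue subtree, root,
green subtree, red subtree. We use the map of~\cite[Construction 5.5]{bmo}.

\begin{construction}\label{cons:tree}
Given a tree on $I$, let $\pi(x)$ be $x$ plus the number of vertices in the
green subtree of $x$. Let $\pi'(x)$ be the largest vertex joined to $x$ by a
path without blue edges.
\end{construction}

\begin{theorem}\label{thm:trees}
Construction~\ref{cons:tree} is a bijection from tricolored trees on $[n]$ to
Kreweras pairs on $[n]$. The associated premodel structure is a model
structure if and only if no red edge lies in the blue or green subtree of any
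vertex.
\end{theorem}

We first put the construction in recursive form. Consider a nonempty tree on
$I$ with root $r$, and set $n=\max I$ and $m=\pi(r)$. The three subtrees of
the root occupy
\[
I_1=\{x\in I\mid x<r\},\qquad I_2=(r,m],\qquad I_3=(m,n].
\]
Let $(\pi_i,\pi_i')$ be the pair constructed from the subtree on $I_i$. The
last vertex of any nonempty tree is reached from its root without blue edges.
It follows that $\pi(r)=m$ and $\pi'(r)=n$, and that for $x\in I_i$
\begin{equation}\label{eq:glue}
\pi(x)=\pi_i(x),\qquad
\pi'(x)=\begin{cases}
n&\text{if $i=2$ and $\pi_2'(x)=m$,}\\
\pi_i'(x)&\text{otherwise.}
\end{cases}
\end{equation}
We refer to these rules as \emph{gluing}. They give $\pi'(m)=n$, whether or
not $m=r$.

\begin{prop}\label{prop:bijection}
For every finite interval $I$, Construction~\ref{cons:tree} is a bijection
from trees on $I$ to Kreweras pairs on $I$.
\end{prop}

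\begin{proof}
By induction, it suffices to show for nonempty $I$ that gluing is a bijection
onto the Kreweras pairs on $I$, where the input is a choice of $r\leqslant m$
in $I$ and of a Kreweras pair on each $I_i$.

Gluing produces a Kreweras pair. Indeed, $\pi$ preserves each $I_i$ and
$[r,m]$, so it is a bracketing function. The interval $[x,\pi'(x)]$ is
$\pi'$-closed because either it ends at $n$, or it equals $[x,\pi_i'(x)]$ and
$\pi'$ agrees with $\pi_i'$ on it. The identity $\pi'\pi=\pi'$ is inherited on
each $I_i$, and holds at $r$ because $\pi'(m)=n$. The input is recovered by
\begin{equation}\label{eq:unglue}
r=\min\{x\mid\pi'(x)=n\},\quad m=\pi(r),\quad \pi_i=\pi|_{I_i},\quad
\pi_i'=\min(\pi'|_{I_i},\max I_i).
\end{equation}

Now apply~\eqref{eq:unglue} to an arbitrary Kreweras pair. We have
$\pi'(m)=\pi'(r)=n$, so $\pi'(x)=n$ whenever $[x,\pi'(x)]$ contains $r$ or
$m$. Thus $I_1$ is $\pi'$-closed, and each $x\in I_2$ has $\pi'(x)<m$ or
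$\pi'(x)=n$. Each $I_i$ is $\pi$-closed: use $\pi\leqslant\pi'$ for $I_1$, and
the $\pi$-closed interval $[r,m]$ for $I_2$; the case of $I_3$ is automatic.
Truncating at $\max I_i$ preserves the bracketing condition and the identity
$\pi'\pi=\pi'$. So the $(\pi_i,\pi_i')$ are Kreweras pairs, and gluing them
returns $(\pi,\pi')$.
\end{proof}

In the premodel structure of a tree, the classes $\cR$ and $\cL'$ have
symmetric descriptions.

\begin{lemma}\label{lem:read}
Let $x<y$ be vertices. Then $x\RR y$ if and only if $y$ is in the green
subtree of $x$, and $x\LLp y$ if and only if $x$ is in the blue subtree of
$y$.
\end{lemma}

\begin{proof}
The green subtree of $x$ is $(x,\pi(x)]$, which gives the first statement. For
the second, we show by induction that $[x,y)$ is $\pi'$-closed exactly when
$x$ is in the blue subtree of $y$. If $x$ and $y$ lie in the same $I_i$, then
by~\eqref{eq:glue} this interval is $\pi'$-closed if and only if it is
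$\pi_i'$-closed, and induction applies. If $y=r$, both conditions hold.
Otherwise $x$ is not a descendant of $y$, and $[x,y)$ contains $r$ or $m$,
which $\pi'$ sends to $n\geqslant y$. Then both conditions fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The bijection is Proposition~\ref{prop:bijection}.

Suppose that a red edge, from $x$ to its child $y$, lies in the blue or green
subtree of a vertex $u$. By Lemma~\ref{lem:read}, either $x\LLp u$ and
$y\LLp u$, or $u\RR x$ and $u\RR y$. In both cases two-out-of-three would give
$x\LLp w\RR y$ for some $w$. Here $w\neq x$, since $y$ is not in the green
subtree of $x$. So $x$ lies in the blue subtree of $w$, and hence so does $y$.
This contradicts $w\leqslant y$, so we do not have a model structure.

Suppose instead that no blue or green subtree contains a red edge. Write
$x\sim y$ if the path from $x$ to $y$ has no red edges. By
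Lemma~\ref{lem:read}, $x\WW y$ implies $x\sim y$. Conversely, let $x<y$ with
$x\sim y$, and let $w$ be their nearest common ancestor. Then $x$ is $w$ or
lies in its blue subtree, and $y$ is $w$ or lies in its green subtree. Hence
$x\LLp w\RR y$. Thus $\cW$ is the intersection of $\leqslant$ with an
equivalence relation, and so it satisfies two-out-of-three.
\end{proof}

\end{document}
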